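# Associated production of a $J/\psi$ and a weak boson from LEP data, without choosing a hadronisation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for the Single Parton Scattering (SPS) yield of prompt $J/\psi+Z$ differ by an order of magnitude between hadronisation models. We show that its gluon-fragmentation part is fixed by the prompt-$J/\psi$ rate in $Z$ decays at LEP. In the fragmentation approximation, the ratio of the two rates lies between 0.72 and 1.10 times a calculable constant. This holds for every universal, positive and momentum-conserving conversion of a gluon of virtuality up to 6 GeV. The same models spread over a factor of about 12 or more when they are normalised to single-$J/\psi$ data. The Colour-Evaporation Model (CEM), so far used as an upper limit, is then at the bottom of the range. A similar relation holds in NRQCD for matrix elements of either sign. Applied to the ATLAS $J/\psi+Z$ and $J/\psi+W$ data, these results give $\sigma_{\rm eff}\simeq7.4$ mb for Double Parton Scattering (DPS), with a gluon-hadronisation uncertainty of 0.3 mb.

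## 1 Introduction

The LHC experiments have measured the production of a prompt $J/\psi$ together with a weak boson $V$. At 8 TeV, for $P_T^{J/\psi}>8.5$ GeV and $|y_{J/\psi}|<2.1$, ATLAS reports the ratio

$$R=\mathcal B(J/\psi\to\mu^+\mu^-)\,\frac{\sigma(J/\psi+V)}{\sigma(V)} .$$

It is $(63\pm13\pm5\pm10)\times10^{-7}$ for the $Z$ [1] and $(53\pm7\pm8^{+15}_{-7})\times10^{-7}$ for the $W$ [2]. These numbers measure DPS only once the SPS part is known.

Lansberg and Shao [3] computed that part at Next-to-Leading Order (NLO) in the CEM and found $7.6^{+2.0}_{-1.6}\times10^{-7}$ for the $Z$. Since the CEM overshoots single-$J/\psi$ data at large $P_T$, they took this value as a probable upper limit and deduced $\sigma_{\rm eff}=4.7^{+2.4}_{-1.5}$ mb. The same argument was later used for the $W$ [4].

Butenschoen and Kniehl have since completed the NLO calculation in NRQCD [5]. Depending on the Long-Distance Matrix Elements (LDMEs), their results range from negative direct yields to about a third of the DPS-subtracted data (see also [6]). Charm fragmentation has been studied in $k_T$ factorisation [7], and fits with reggeised partons give $\sigma_{\rm eff}\simeq11$ mb (see [8] and references therein). Each of these evaluations relies on a specific hadronisation model. At forward rapidity, where SPS is negligible, LHCb finds $16.6\pm4.7$ mb [9].

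Here we remove most of this model dependence. Let $R^g$ and $B^g$ be the gluon-fragmentation parts of $R$ and of $\mathcal B(Z\to\text{prompt }J/\psi+X)$. Let $A$ and $\ell$ be the known coefficients of the $^3S_1^{[8]}$ LDME in these two quantities. For all the models defined in section 3.1, and for both bosons, we derive

$$R^g=\xi\,\frac{A}{\ell}\,B^g,\qquad 0.72\le\xi\le1.10 . \tag{1}$$

Section 2 explains the choice of the LEP data. Section 3 sets up the framework and derives the general bounds. Section 4 applies them to the ATLAS kinematics, to the CEM and to NRQCD, and extracts $\sigma_{\rm eff}$. Section 5 concludes. All numbers follow by elementary arithmetic from the formulae below and from published inputs.

## 2 Why $Z$ decays at LEP?

Let the $J/\psi$ carry a fraction $z$ of the transverse momentum $K$ of a gluon. If the gluon spectrum falls as $K^{-n}$, the $J/\psi$ yield is weighted by $z^{n-1}$. For single-$J/\psi$ production $n\simeq6$, so a modest energy loss during hadronisation strongly affects the fitted normalisation. This is familiar for open heavy flavour [10] and for quarkonia [11]. Moreover, $J/\psi$'s in jets are observed to be far from isolated [12].

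A gluon recoiling against a weak boson has $n\simeq2$ in the relevant range, as we shall see. The weight is then $z$, and single-$J/\psi$ data constrain the wrong moment.

The LEP rate is integrated over $z$, but it decreases with the gluon virtuality $Q$, roughly as $1/Q$. Momentum conservation forces the mean value of $z$ to decrease with $Q$ in nearly the same way. The two effects cancel in $R^g/B^g$.

The LEP rate has been computed at tree level [13], with resummation [14] and in the CEM [15]. Ernström, Lönnblad and Vänttinen [16] noted that broadening the fragmentation function raises the LEP prediction. The representation of a rate as an integral over a gluon mass is borrowed from the dispersive approach [17]. We are not aware of an earlier link between the LEP rate and associated production, or of bounds such as (1).

## 3 Framework, bounds and limitations

### 3.1 The class of models

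As in [5], we set $M_{J/\psi}=M=2m_c=3$ GeV. A gluon of momentum $k$, with $k^2=Q^2$, converts into $J/\psi(p)+X$. After summing over $X$ and over the spin, the conversion is described by a tensor $H^{\mu\nu}(k,p)$. We require that:

1. $H^{\mu\nu}$ is process independent, Lorentz covariant, parity invariant and transverse to $k$;
2. four-momentum is conserved, so that $k-p$ lies in the closed forward light cone;
3. $H^{\mu\nu}$ is positive semi-definite;
4. $Q\le Q_{\max}$.

Our default $Q_{\max}=2M$ allows an energy release four times larger than the open-charm threshold does. The system $X$ is otherwise arbitrary, so feed-down is included. The class contains $^3S_1^{[8]}$ fragmentation with any distribution of radiated energy up to this limit, as well as the improved CEM [18]. The original CEM violates condition 2, and NRQCD can violate conditions 3 and 4. We treat them in sections 4.3 and 4.4.

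Let $x=M^2/Q^2$, and let $E$ and $\mathbf p=|\mathbf p|\,\mathbf n$ be the $J/\psi$ energy and momentum in the gluon rest frame. Condition 2 gives

$$M\le E\le\frac{Q^2+M^2}{2Q}.$$

The light-cone fraction $z=(E+|\mathbf p|\cos\theta)/Q$ therefore lies in $[x,1]$. Condition 1 gives

$$H^{ij}=H_T\,(\delta^{ij}-n^in^j)+H_L\,n^in^j .$$

This is even in $\mathbf n$, so $\cos\theta$ averages to zero for any gluon polarisation. At fixed $Q$, the mean fraction $\bar z=\langle E\rangle/Q$ thus obeys

$$\sqrt x\le\bar z(Q)\le\frac{1+x}{2}. \tag{2}$$

The lower end is reached by a $J/\psi$ at rest in the gluon frame, and the upper end by a massless $X$.

### 3.2 The two rates

We write the number of $J/\psi$'s per gluon as $\frac{\pi\alpha_s}{3M^3}\,\omega(dQ,dz)$, where $\omega$ is a positive measure. With this normalisation, the $^3S_1^{[8]}$ channel is a point mass at $(Q,z)=(M,1)$ whose weight is its LDME.

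At LEP one integrates over $p$. The integrated tensor is proportional to $-g^{\mu\nu}+k^\mu k^\nu/Q^2$. The rate is therefore that for radiating a vector of mass $Q$, weighted by $\omega$. At tree level, the number of such vectors per hadronic decay is $\frac{\alpha_sC_F}{2\pi}F$ [13], where

$$F=(1+r)^2\Big[\ln^2r-4\ln r\,\ln(1+r)-4\,\mathrm{Li}_2(-r)-\frac{\pi^2}{3}\Big]+(3+4r+3r^2)\ln r+5(1-r^2)$$

and $r=Q^2/M_Z^2$. With $L=-\ln r$,

$$F=L^2-3L+5-\frac{\pi^2}{3}+r\Big(2L^2+4-\frac{2\pi^2}{3}\Big)+O(r^2L^2). \tag{3}$$

It follows that

$$B^g=\ell\int\omega\,f(Q),\qquad f(Q)=\frac{F(Q)}{F(M)} . \tag{4}$$

At tree level, $\ell=\mathcal B(Z\to\text{hadrons})\,2\alpha_s^2F(M)/(9M^3)$.

At the LHC, collinear fragmentation preserves the rapidity and gives $P_T=zK$. Let $s(K)$ be the $^3S_1^{[8]}$ spectrum per unit LDME. For a window $P_1<P_T<P_2$,

$$R^g=A\int\omega\,G(z),\qquad G(z)=\frac{\int_{P_1/z}^{P_2/z}s(K)\,dK}{\int_{P_1}^{P_2}s(K)\,dK}. \tag{5}$$

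The whole hadronisation dependence of (1) is thus contained in

$$\xi=\frac{\int\omega\,G}{\int\omega\,f}.$$

### 3.3 The bounds

Suppose that, for $M^2/Q_{\max}^2\le z\le1$ and positive constants $a,b,c$,

$$1-a(1-z)\le G(z)\le c\,[1-b(1-z)] . \tag{6}$$

Both sides are linear in $z$, so their averages at fixed $Q$ involve only $\bar z$, which obeys (2). Furthermore, $\xi$ is the average of $\langle G\rangle_Q/f(Q)$ with the positive weight $\omega f$. Hence

$$\min_Q\frac{1-a(1-\sqrt x)}{f(Q)}\;\le\;\xi\;\le\;c\,\max_Q\frac{1-b(1-x)/2}{f(Q)} . \tag{7}$$

If $G$ is itself linear, both limits are attained by the configurations described below (2). Table 1 displays the cancellation for $G(z)=z$.

| $Q$ [GeV] | 3 | 3.75 | 4.5 | 6 |
|---|---|---|---|---|
| $F$ | 27.95 | 23.43 | 20.04 | 15.25 |
| $f$ | 1 | 0.838 | 0.717 | 0.545 |
| $\sqrt x/f$ | 1 | 0.95 | 0.93 | 0.92 |
| $(1+x)/(2f)$ | 1 | 0.98 | 1.01 | 1.15 |

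*Table 1: The LEP weight and the extreme values of $\bar z/f$.*

To locate the extrema in (7), put $t=\ln(Q^2/M^2)$. For $Q\le2M$ one has $5.44\le L\le6.83$. On this interval, (3) gives $F\le28$, $dF/dL\ge7.7$ and $d^2F/dL^2\le2.08$. Since $28\times2.08<7.7^2$, the function $-\ln f$ is convex in $t$. Its slope grows from 0.38 to 0.51.

For $b<2$, the upper numerator $(1-b/2)+(b/2)e^{-t}$ is log-convex. The upper ratio is then log-convex too, and its maximum is at $Q=M$ or $Q=Q_{\max}$.

For $1\le a<2$, the logarithm of the lower numerator decreases with $t$ at a rate of at least $a/2$. For $1.02\le a<2$, the minimum is therefore at $Q=Q_{\max}$.

### 3.4 Limitations

The bounds (7) are exact consequences of (4) and (5). These two equations involve the following approximations.

- **Radiative corrections** are included in $A$, $\ell$ and $s$ at $Q=M$. Their change between $M$ and $Q$ is neglected. As a check, the resummed anomalous dimension of [14] gives a slope $\sqrt{\alpha_sC_A/2\pi}\simeq0.35$ for $\alpha_s=0.25$, against 0.38 above. A shift of 0.1 in this slope would move the values at $Q=2M$ by 15%.
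- **Corrections in $Q^2/K^2$** are also included only at $Q=M$. For $z=E/Q$ this parameter equals $E^2/P_T^2$. At the lowest $P_T$ it is at most 0.2, of which 0.12 is accounted for.

Charm fragmentation and non-fragmentation diagrams are not part of $R^g$. We estimate them in section 4.5.

## 4 The $J/\psi+Z$ and $J/\psi+W$ cases

### 4.1 The spectrum in the ATLAS acceptance

We take $s(K)$ from the NLO $^3S_1^{[8]}$ row of Table I of [5]. It includes the dimuon branching fraction and extends to $K_{\max}=100$ GeV for the $Z$ and 150 GeV for the $W$.

Let $T(z)$ be the fraction of the tabulated yield with $K>8.5\text{ GeV}/z$. Its slope $T'$ is proportional to $K^2s(K)$. Table 2 shows that this slope is constant within 5% up to 30 GeV.

| $K$ [GeV] | 8.5–10 | 10–14 | 14–18 | 18–30 | above 30 |
|---|---|---|---|---|---|
| $z$ at the upper edge | 0.850 | 0.607 | 0.472 | 0.283 | |
| $Z$: yield | 547.5 | 944 | 536 | 703.2 | 463.4 |
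| $Z$: $T$ at the upper edge | 0.829 | 0.533 | 0.365 | 0.145 | |
| $Z$: mean $T'$ | 1.143 | 1.217 | 1.244 | 1.166 | 0.731 |
| $W$: yield | 1500 | 2548 | 1444 | 1860 | 996; 260 |
| $W$: $T$ at the upper edge | 0.826 | 0.530 | 0.362 | 0.146 | |
| $W$: mean $T'$ | 1.162 | 1.219 | 1.243 | 1.144 | 0.817; 0.355 |

*Table 2: Bin-integrated yields of [5], in fb/GeV$^3$. The last $W$ entries refer to 30–60 and 60–150 GeV.*

To interpolate, we take $K^2s$ constant within each of the first four bins and non-increasing afterwards. We now establish (6) for three windows.

**The full window.** Here $G=T+\tau$, where $\tau\ge0$ comes from $K>K_{\max}$. The line $1-1.21(1-z)$ takes the values 0.819, 0.525, 0.361 and 0.133 at the four bin edges, all below $T$. It stays below $T$ for $z<0.283$, where $T'<1.21$.

The slope in the last bin gives $\tau\le0.731\times0.085\,(1-z)=0.062\,(1-z)$. For $z\ge0.283$ one also has $T\le1-1.143(1-z)$. For smaller $z$, the ratio $G/z$ cannot exceed its value at 0.283, because $K^2s$ does not increase. This gives $G\le0.68z$ there. Altogether,

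$$1-1.21(1-z)\le G(z)\le1-1.08(1-z),\qquad \tfrac14\le z\le1 . \tag{8}$$

The lower inequality and the weaker upper bound $G\le z$ hold on all of $[0,1]$.

**The window 8.5–14 GeV.** With $\lambda=0.607$,

$$G(z)=\frac{T(z)-T(\lambda z)}{1-T(\lambda)} .$$

From $T'\le1.244$ we get $G\le1.05z$. The lower line of (8) also holds:

- For $z\ge0.467$, one has $G'\le(1.244-1.143\lambda)/0.467<1.21$ and $G(1)=1$.
- For $1/4\le z\le0.467$, Table 2 gives $T(z)\ge1.14z-0.18$. The convexity of $T$ in the tail gives $T(\lambda z)\le0.74(\lambda z-0.085)$. Thus $G\ge1.46z-0.25$, which is above the line.

**The window above 18 GeV.** Since $K^2s$ does not increase, $G\le z$.

### 4.2 The range of $\xi$

We insert (8) in (7) with $Q_{\max}=2M$. This gives

$$\frac{0.395}{f(2M)}\le\xi\le\frac{0.595}{f(2M)} .$$

With $f(2M)=0.545$ and outward rounding, this is (1).

Little room is left for tightening. At $Q=2M$, a $J/\psi$ at rest in the gluon frame has $\xi<0.8$, while the $^3S_1^{[8]}$ channel has $\xi=1$.

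If hadronisation stops near the open-charm threshold, $Q_{\max}=3.75$ GeV, the range shrinks to $0.90\le\xi\le1$. For $Q_{\max}=2M$, the other two windows give $0.72\le\xi\le1.21$ at 8.5–14 GeV and $\xi\le1.15$ above 18 GeV.

### 4.3 The CEM is not an upper limit

The CEM assigns $z=1$ and a probability $\mathcal P$ to every pair with $2m_c<Q<2m_D$. The $g^*\to c\bar c$ rate is $\frac{\alpha_s}{12\pi}\beta(3-\beta^2)\,dQ^2/Q^2$, where $\beta$ is the quark velocity. Integrating up to the velocity $\beta_D$ at $Q=2m_D$ gives

$$\int\omega_{\rm CEM}=\frac{\mathcal PM^3}{2\pi^2}\Big[\ln\frac{1+\beta_D}{1-\beta_D}-2\beta_D+\frac{\beta_D^3}{3}\Big],$$

a matching of the kind discussed in [19].

The values $\mathcal P=0.009$ and $m_c=1.27$ GeV of [3] give $\beta_D=0.732$ and $\int\omega_{\rm CEM}=0.0066$ GeV$^3$. Equation (5) then yields $6.3\times10^{-7}$ for the $Z$. The complete NLO result of [3] is $7.6^{+2.0}_{-1.6}\times10^{-7}$, which provides an independent check of (5). Since $0.84\le f\le1.13$ on the CEM mass range, the CEM has $0.88\le\xi\le1.2$.

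Let us now normalise the models of section 3.1 to the same single-$J/\psi$ fragmentation yield as the CEM. For a gluon spectrum $K^{-n}$, this means $\int\omega\,z^{n-1}=\int\omega_{\rm CEM}$. For $n\ge3$ and $z\ge1/4$, (8) gives

$$G(z)-z^{n-1}\ge1-1.21(1-z)-z^2=(1-z)(z-0.21)\ge0 .$$

Therefore

$$R^g\ge R^g_{\rm CEM}. \tag{9}$$

At fixed single-$J/\psi$ yield, the CEM gives the *smallest* associated yield.

The excess can be large. The model with $Q=2M$ and $z=1/2$ has the same single-$J/\psi$ spectrum, but $R^g/R^g_{\rm CEM}\ge0.395\times2^{n-1}$. This exceeds 12 for $n=6$. Overshooting single-$J/\psi$ data thus does not make the CEM an upper limit. Such a model is excluded by the LEP rate instead.

### 4.4 NRQCD with LDMEs of either sign

Positivity and the cut on $Q$ can both be dropped when the $Q$ dependence is known. Subtracting (4) from (5),

$$\frac{R^g}{A}-\frac{B^g}{\ell}=\int\omega\,(G-f). \tag{10}$$

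Since $x\le z\le1$, the integrand vanishes like $1-x$ as $x\to1$. The $^3S_1^{[8]}$ LDME drops out. So do all the endpoint terms of the $P$ waves, with their infrared poles and their dependence on the NRQCD scale.

At order $\alpha_s^2$, the remaining channels proceed through $g^*\to c\bar c[n]+g$. For $x<1$ they have $\omega_n=\kappa_n\rho_n(x)\,dx$ and $\bar z=(1+x)/2$. Table 3 lists $\kappa_n$ and $\rho_n$. They correspond to the known fragmentation functions [20], and the $x$ dependence is that of $\gamma^*\to\eta_c\gamma,\ \chi_{cJ}\gamma$ [21]. In this subsection all charmonia have mass $M$, and the LDMEs are weighted by their branching fractions to $J/\psi$. We neglect the $\chi_{c0}$.

Each channel has a definite sign for $x<1$. In the full window, $1-z\le1-G\le1.21(1-z)$ for all $z$. Equation (10) therefore becomes

$$\frac{R^g}{A}-\frac{B^g}{\ell}=\sum_n\kappa_n\,(U_n-a_nV_n),\qquad 1\le a_n\le1.21, \tag{11}$$

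where

$$U_n=\int_0^1\rho_n\,(1-f)\,dx,\qquad V_n=\int_0^1\rho_n\,\frac{1-x}{2}\,dx .$$

Up to terms suppressed by $M^2/M_Z^2$, (3) gives $U_n=0.381I_1-0.0358I_2$, with $I_k=\int_0^1\rho_n\,(-\ln x)^k\,dx$.

| $n$ | $\kappa_n$ | $\rho_n$ | $I_1$ | $I_2$ | $U_n$ | $V_n$ |
|---|---|---|---|---|---|---|
| $^1S_0^{[8]}$ | $\frac{5\alpha_s}{4\pi}\langle\mathcal O(^1S_0^{[8]})\rangle$ | $\frac23(1-x)$ | $\frac12$ | $\frac76$ | 0.149 | $\frac19$ |
| $^3P_J^{[8]}$ | $\frac{10\alpha_s}{\pi m_c^2}\langle\mathcal O(^3P_0^{[8]})\rangle$ | $\frac{3+2x+7x^2}{12(1-x)}$ | $\zeta_2-\frac{43}{48}$ | $2\zeta_3-\frac{79}{48}$ | 0.258 | $\frac{19}{72}$ |
| $^3P_1^{[1]}$ | $\frac{16\alpha_s}{27\pi m_c^2}\langle\mathcal O(^3P_1^{[1]})\rangle$ | $\frac{1+x}{2(1-x)}$ | $\zeta_2-\frac12$ | $2\zeta_3-1$ | 0.386 | $\frac38$ |
| $^3P_2^{[1]}$ | $\frac{16\alpha_s}{27\pi m_c^2}\langle\mathcal O(^3P_2^{[1]})\rangle$ | $\frac{1+3x+6x^2}{10(1-x)}$ | $\zeta_2-\frac{21}{20}$ | $2\zeta_3-\frac{39}{20}$ | 0.211 | $\frac9{40}$ |

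*Table 3: The NRQCD channels entering (11).*

In each channel $U_n$ and $V_n$ largely cancel. One finds $|U_n-a_nV_n|<0.04$ for the $S$ wave and $<0.07$ for the $P$ waves.

For a numerical bound we take $\alpha_s=0.25$ and magnitudes typical of the largest fitted values:

$$|\langle\mathcal O(^1S_0^{[8]})\rangle|\le0.1,\qquad \frac{|\langle\mathcal O(^3P_0^{[8]})\rangle|}{m_c^2}\le0.04,\qquad \sum_{J=1,2}\frac{\langle\mathcal O(^3P_J^{[1]})\rangle}{m_c^2}\le0.1,$$

all in GeV$^3$. The right-hand side of (11) is then below 0.0027 GeV$^3$ in absolute value. This is less than 20% of the measured $B^g/\ell$ given below, whatever the signs of the octet LDMEs and whatever the size of $\langle\mathcal O(^3S_1^{[8]})\rangle$.

All channels here multiply the same gluon spectrum, as fragmentation requires. In a strict NLO truncation such as [5], the $P$-wave fragmentation terms multiply only the Born spectrum, which is 2.8 times smaller. Equation (11) is thus not a relation among the entries of that fixed-order table.

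### 4.5 The SPS yields and the DPS extraction

In units of $10^{-4}$, the prompt branching fractions measured at LEP are $1.9\pm1.0$ (OPAL), $2.1\pm0.8$ (L3) and $3.0\pm0.85$ (ALEPH, preliminary) [22]. The errors are added in quadrature and include the model dependence quoted by each experiment. Their weighted mean is $2.4\pm0.5$. Subtracting the NLO colour-singlet rate of 0.73–1.0 [23] leaves

$$B^g=(1.5\pm0.5)\times10^{-4}.$$

The resummed coefficient in Eq. (25) of [14] is $\ell=1.05\times10^{-2}$ GeV$^{-3}$, so $B^g/\ell=0.0143\pm0.005$ GeV$^3$. The values of $A$ follow from Table 2, with $\sigma(Z)=33.14$ nb and $\sigma(W)=112.43$ nb as in [5]. Table 4 gives the resulting yields.

| $V$ | $P_T$ [GeV] | $A$ [$10^{-5}$ GeV$^{-3}$] | $R^g$ [$10^{-7}$] | ATLAS [$10^{-7}$] | $\sigma_{\rm eff}$ [mb] |
|---|---|---|---|---|---|
| $Z$ | 8.5–100 | 9.64 | 9.9–15.2 | $63\pm13$ | 4.8–5.3 |
| $Z$ | 8.5–14 | 4.50 | 4.6–7.8 | $38.6\pm11.3$ | 6.5–7.1 |
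| $Z$ | 18–100 | 3.52 | $\le5.8$ | $16.7\pm5.1$ | |
| $W$ | 8.5–150 | 7.66 | 7.9–12.0 | $53\pm7$ | 5.6–6.2 |
| $W$ | 8.5–14 | 3.60 | 3.7–6.2 | $34.1\pm6.4$ | 7.2–7.9 |
| $W$ | 18–150 | 2.77 | $\le4.6$ | $12.0\pm2.7$ | |

*Table 4: Ranges spanned by all the models of section 3.1, for central inputs. The data are sums over the bins of [1, 2], with statistical errors only.*

The overall normalisation of $R^g$ carries a 35% uncertainty from LEP. We assign it a further perturbative uncertainty of 50%. This combines the two perturbative 30% estimates of [14] with a scale variation of about 25%, as found in [3].

The ratio $A/\ell$ appears more stable than this suggests. At lowest order both factors are proportional to $\alpha_s^2$, which cancels. The Born row of [5] gives $A=3.48\times10^{-5}$ GeV$^{-3}$ for the $Z$, with $\alpha_s\simeq0.145$. The same coupling gives $\ell=3.4\times10^{-3}$ GeV$^{-3}$. Each factor is about three times smaller than above, yet their ratio changes by only 12%.

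For DPS we use $R^{\rm DPS}=\mathcal B\sigma(J/\psi)/\sigma_{\rm eff}$. The DPS estimates of [1–3] correspond to $\mathcal B\sigma(J/\psi)\simeq25.4$ nb in the full window and 22 nb at 8.5–14 GeV. Setting $R=R^g+R^{\rm DPS}$ gives the last column of Table 4.

Above 18 GeV, DPS contributes only about $1.3\times10^{-7}$. The data there exceed DPS plus the largest allowed $R^g$ by about two statistical standard deviations for each boson. A fit to the total yield, as in [3], attributes this excess to DPS and so lowers $\sigma_{\rm eff}$. We therefore use the window 8.5–14 GeV. Combining the two bosons with statistical weights gives $R^{\rm DPS}=(29.9\pm5.6)\times10^{-7}$ and

$$\sigma_{\rm eff}=7.4\pm0.3\,(\text{hadronisation})\ {}^{+0.9}_{-0.7}\,(\text{SPS normalisation})\ {}^{+1.7}_{-1.2}\,(\text{stat.})\ \text{mb}. \tag{12}$$

The ATLAS systematic and spin-alignment errors, each comparable to the statistical one, come in addition. So does the error on $\sigma(J/\psi)$.

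The SPS terms outside $R^g$ can only be estimated; we have not bounded them. The colour-singlet $^3S_1$ and Born $^1S_0^{[8]}$ and $^3P_J^{[8]}$ entries of [5] add up to about $1.5\times10^{-7}$ for the $Z$, for the largest LDMEs considered above.

For charm fragmentation [7], we rescale the measured non-prompt ratio $R\simeq10^{-5}$ [1] by three factors:

- the colour-singlet to non-prompt ratio in $Z$ decays, about 0.026 [23, 24];
- the ratio $\Gamma_{b\bar b}/\Gamma_{c\bar c}\simeq1.25$ [24];
- the ratio $\sigma(Z+c)/\sigma(Z+b)\simeq2$ [25].

The result is about $7\times10^{-7}$. With a $P_T$ shape similar to that of $R^g$, these two additions would raise (12) by about 0.9 mb.

## 5 Conclusions

We have related the gluon-fragmentation yields of $J/\psi+Z$ and $J/\psi+W$ to the prompt-$J/\psi$ rate in $Z$ decays. Within the approximations of section 3.4, hadronisation enters only through a factor between 0.72 and 1.10. The same class of models spans more than an order of magnitude when it is normalised to single-$J/\psi$ data. In NRQCD, the LDMEs cancel from the relation to better than 20%.

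The presumed CEM upper limit of [3] is thereby replaced by a derived two-sided range. For the $Z$, central inputs give $R^g=(10\text{–}15)\times10^{-7}$, above the CEM value. DPS still dominates the ATLAS yield at low $P_T$, with $\sigma_{\rm eff}$ around 7–8 mb. The difference from the LHCb value is not significant with present errors. Should it persist, none of the models considered here could account for it.

The largest remaining SPS uncertainties are the LEP rate, the perturbative ratio $A/\ell$ and the charm-fragmentation term. A better measurement at the $Z$ pole, a complete NLO calculation of $\ell$ and an NLO calculation of the charm term would address them.
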